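# A short construction of convex foliations of constant scalar curvature in GHMC Minkowski spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's theorem that a $(3+1)$-dimensional GHMC Minkowski spacetime, other than a translation or Misner spacetime, has a unique smooth time function whose level sets are convex Cauchy hypersurfaces of constant scalar curvature. We solve one scalar equation over a compact hyperbolic manifold, obtaining the second order estimate from the Cauchy–Schwarz and weak Harnack inequalities. The proof is the same in every dimension. It thus also shows that the foliations of such spacetimes found by Bayard and Seppi have convex leaves.

## 1 - Introduction.

**1.1 - Introduction.** We write $\mathbb R^{d,1}$ for $\mathbb R^{d+1}$ with the bilinear form
$$\langle x,y\rangle:=x_1y_1+\dots+x_dy_d-x_{d+1}y_{d+1}.$$
A *Minkowski spacetime* is a connected, oriented, time-oriented lorentzian manifold locally modelled on this space. A *Cauchy hypersurface* is a spacelike hypersurface met exactly once by each inextensible causal curve. The spacetime is *GHMC* if it has a compact Cauchy hypersurface and admits no proper isometric extension in which this hypersurface remains Cauchy.

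GHMC Minkowski spacetimes were classified by Mess [13], Bonsante [6] and Barbot [3]. Two families are elementary. *Translation spacetimes* have universal cover $\mathbb R^{d,1}$. *Misner spacetimes* have as universal cover, up to time reversal, the product of $\mathbb R^{d-1}$ with the future cone of $\mathbb R^{1,1}$. The others are foliated by hypersurfaces of constant mean curvature (cf. [1], [3]) and, when $d=2$, by surfaces of constant Gauss curvature, as Barbot, Béguin & Zeghib show in [4].

In [18], Smith constructs, for $d=3$, a foliation by convex hypersurfaces of constant scalar curvature. He lifts these hypersurfaces to special legendrian submanifolds, applies the compactness theorem of [17], proves a constant nullity theorem for the limits, and classifies the degenerate ones. In [5], Bayard & Seppi construct foliations of constant scalar curvature in all dimensions. They use the estimates of Bayard and Urbas for the Dirichlet problem, together with barriers built from the entire hypersurfaces of constant mean and Gauss curvature of Bonsante, Seppi & Smillie. Their argument does not give convexity, which for $d=3$ can be recovered from a further theorem of Ren, Wang & Xiao [15]. The proof below needs none of these results.

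Let $A$ be the shape operator of a spacelike hypersurface with respect to its future unit normal. We call the hypersurface *convex* when $A$ is semi-definite. As in [18], scalar curvature is normalised to be the average of the sectional curvatures. By Gauss' equation, it equals
$$-\binom d2^{-1}\sigma_2(A),\qquad\text{where}\quad\sigma_2(A):=\tfrac12\big(\operatorname{Tr}(A)^2-\operatorname{Tr}(A^2)\big).$$

**Theorem 1.1.1**

*Let $d\geq2$, and let $X$ be a $(d+1)$-dimensional GHMC Minkowski spacetime which is neither a translation spacetime nor a Misner spacetime. There is exactly one smooth submersion $T:X\to\,]0,\infty[$ such that, for every $t>0$, $T^{-1}(\{t\})$ is a convex Cauchy hypersurface of constant scalar curvature $-t^2$.*

**Remark:** The case $d=3$ is the main theorem of [18]. For $d\geq4$, the foliation is that of [5], and the convexity of its leaves appears to be new.

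**Remark:** We quote only Barbot's classification, which [5] and [18] also use, and textbook elliptic theory from [10]: the Schauder estimates, the Evans–Krylov estimate, and the weak Harnack inequality for linear operators.

**Remark:** The ingredients have the following origins.

- Support functions are used in this setting by Oliker & Simon [14] and Bonsante & Fillastre [7]. The continuity path, which scales the cocycle, is that of [18].
- Lemma 2.3.1 is a real version of the computation of Aubin [2] and Yau [19]. The convexity property behind it is known from work on inverse $\sigma_k$ equations (cf. Fang, Lai & Ma [9]), and is sharpened by Guan & Sroka in [11].
- The coordinates of Section 2.4 are a lorentzian form of the Legendre–Lewy transform of Chang & Yuan [8] and Shankar & Yuan [16].

The closest analytic work is that of Lu [12], who applies this transform to the euclidean version of our equation and proves Lemma 2.2.1(2) up to constants. He needs a Jacobi inequality for the largest eigenvalue, followed by repeated integration by parts. What shortens the argument here is that the trace attains a global maximum. One application of the weak Harnack inequality then bounds the principal curvatures from above and below at once.

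## 2 - Convex spacelike geometry.

**2.1 - Support functions.** Fix $n\geq2$. Let $\mathbb H^n\subseteq\mathbb R^{n,1}$ be the hyperboloid of future unit timelike vectors, and let $o:=(0,\dots,0,1)$. Write $\bar p\in\mathbb R^n$ for the first $n$ coordinates of $p\in\mathbb R^{n,1}$. For $h\in C^\infty(\mathbb H^n)$, define
$$x[h](y):=\nabla h(y)-h(y)y,\qquad B[h]:=\operatorname{Hess}(h)-h\operatorname{Id}.$$
Both expressions are linear in $h$. If $h=\langle p,\cdot\rangle$, then $x[h]=p$ and $B[h]=0$. When $h$ is understood, we write $x$, $B$ and $\theta:=\operatorname{Tr}(B)$.

Indices after a semicolon denote covariant derivatives in an orthonormal basis $e_1,\dots,e_n$ of $T_y\mathbb H^n$. The flat derivative is related to that of $\mathbb H^n$ by $D_UV=\nabla_UV+\langle U,V\rangle y$. Hence
$$\langle x,y\rangle=h,\qquad x_{;i}=Be_i,\qquad x_{;ij}=\sum_kB_{ik;j}e_k+B_{ij}y.\tag{2.1}$$
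As $x_{;ij}=x_{;ji}$, the tensor $B_{ij;k}$ is symmetric in all three indices. Commuting derivatives in curvature $-1$ then gives Simons' identity
$$\Delta B=\operatorname{Hess}(\theta)+\theta\operatorname{Id}-nB.\tag{2.2}$$

**Lemma 2.1.1**

*Suppose that $B\geq\epsilon\operatorname{Id}$ for some $\epsilon>0$. Then $\bar x:\mathbb H^n\to\mathbb R^n$ is a diffeomorphism which multiplies lengths by at least $\epsilon$. The image of $x$ is the spacelike graph of a convex function. Its future unit normal at $x(y)$ is $y$, and its shape operator is $B^{-1}$. Furthermore, for all $y,y'\in\mathbb H^n$,*
$$\langle x(y),y'\rangle\leq h(y').\tag{2.3}$$

**Proof:** By (2.1), $|d\bar x(e)|^2\geq\langle dx(e),dx(e)\rangle=|Be|^2\geq\epsilon^2|e|^2$. Since $\mathbb H^n$ is complete, $\bar x$ is a covering map, hence a diffeomorphism. The normal and the shape operator are read off from $dx=B$. The graph is convex because $B^{-1}>0$. It therefore lies above each of its tangent hyperplanes, which is (2.3). $\square$

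**2.2 - The curvature function.** For a positive definite symmetric matrix $B$, define
$$F(B):=\sigma_2(B^{-1}).$$
We always compute in an orthonormal basis in which $B$ is diagonal, with entries $r_i$. We set $\kappa_i:=1/r_i$ and $H:=\sum_i\kappa_i$. Then
$$DF(B)Q=-\sum_ia_iQ_{ii},\qquad a_i:=\kappa_i^2(H-\kappa_i)>0,$$
so that $F$ is strictly decreasing. Since $F=\sum_{i<j}\kappa_i\kappa_j$, we also have
$$\frac1{F(B)\operatorname{Tr}(B)}\leq\min_ir_i\leq\frac n{\sqrt{F(B)}}.\tag{2.4}$$

**Lemma 2.2.1**

*(1) For every symmetric matrix $Q$,*
$$D^2F(B)(Q,Q)\geq\sum_{i,j}a_i\kappa_jQ_{ij}^2.$$
*In particular, $F$ is convex.*

*(2) If $F(B)=1$, then $H/2\leq a_i(1+r_i)^2\leq2H$ for all $i$.*

**Proof:** Let $A:=B^{-1}$. The first two derivatives of $(B+sQ)^{-1}$ at $s=0$ are $-AQA$ and $2AQAQA$. Thus
$$D^2F(B)(Q,Q)=2\sum_{i,j}a_i\kappa_jQ_{ij}^2+\sum_{i\neq j}\kappa_i^2\kappa_j^2(Q_{ii}Q_{jj}-Q_{ij}^2).$$
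The difference between the two sides of (1) is therefore
$$\sum_{i<j}\kappa_i\kappa_j(\kappa_iQ_{ii}+\kappa_jQ_{jj})^2+\sum_{i\neq j}\kappa_i^2\kappa_j(H-\kappa_i-\kappa_j)Q_{ij}^2,$$
which is non-negative.

For (2), write $\kappa:=\kappa_i$ and $m:=H-\kappa$. The condition $F=1$ gives $\kappa m\leq1\leq\kappa m+m^2$. Multiplying by $\kappa$ gives
$$\kappa^2m\leq\kappa\leq\kappa^2m+\kappa m^2\leq\kappa^2m+m.$$
Adding $m$, we obtain $m(1+\kappa^2)\leq H\leq2m(1+\kappa^2)$. Finally, $a_i(1+r_i)^2=m(1+\kappa)^2$ also lies between $m(1+\kappa^2)$ and $2m(1+\kappa^2)$. $\square$

**2.3 - The trace inequality.** Suppose that $B=B[h]$ is positive definite and that $F(B)=1$. We normalise the second order part of the linearised equation as
$$Lf:=\frac1H\sum_ia_if_{;ii}.$$
Differentiating $F(B)=1$ once gives $\sum_ia_iB_{ii;k}=0$. By (2.1), and since $y_{;ij}=\delta_{ij}y$,
$$L(x+y)=\frac1H\sum_ia_i(1+r_i)\,y.\tag{2.5}$$

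**Lemma 2.3.1**

*If $B>0$ and $F(B)=1$, then $L\log\theta\geq-2n$.*

**Proof:** By the symmetry of $\nabla B$ and the Cauchy–Schwarz inequality,
$$\theta_{;i}^2=\Big(\sum_jB_{ij;j}\Big)^2\leq\theta\sum_j\kappa_jB_{ij;j}^2.$$
Taking the laplacian of $F(B)=1$ and using Lemma 2.2.1(1), we obtain
$$\sum_ia_i(\Delta B)_{ii}=\sum_kD^2F(\nabla_kB,\nabla_kB)\geq\sum_{i,j,k}a_i\kappa_jB_{ij;k}^2\geq\frac1\theta\sum_ia_i\theta_{;i}^2.$$
By (2.2), $\theta_{;ii}\geq(\Delta B)_{ii}-\theta$. Consequently,
$$\sum_ia_i(\log\theta)_{;ii}=\sum_ia_i\Big(\frac{\theta_{;ii}}\theta-\frac{\theta_{;i}^2}{\theta^2}\Big)\geq-\sum_ia_i,$$
and $a_i\leq2H$ by Lemma 2.2.1(2). $\square$

**2.4 - The curvature estimate.** Let $U_R$ be the open ball of radius $R$ about $0$ in $\mathbb R^n$. We use the following case of the weak Harnack inequality of Krylov and Safonov (Theorem 9.22 of [10]).

*Let $\mathcal L=\sum c^{\alpha\beta}\partial_\alpha\partial_\beta+\sum b^\alpha\partial_\alpha$ satisfy $\Lambda^{-1}\operatorname{Id}\leq(c^{\alpha\beta})\leq\Lambda\operatorname{Id}$ and $|b|\leq\Lambda$ over $U_{2R}$. There exist $\delta,C>0$, depending only on $n$, $\Lambda$ and $R$, with the following property. If $w\in C^2(\overline U_{2R})$ is non-negative and $\mathcal Lw\leq K$ for some constant $K\geq0$, then*
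$$\Big(\int_{U_R}w^\delta\Big)^{1/\delta}\leq C\Big(\inf_{U_R}w+K\Big).\tag{2.6}$$

Let $D_\rho$ be the closed ball of radius $\rho>0$ about $o$ in $\mathbb H^n$.

**Theorem 2.4.1**

*Let $h\in C^\infty(\mathbb H^n)$ satisfy $B>0$ and $F(B)=1$. Suppose that $|h|\leq C_0$ over $D_{\rho+1}$, and that $\theta$ attains its supremum over $\mathbb H^n$ at a point of $D_\rho$. Then*
$$C^{-1}\operatorname{Id}\leq B\leq C\operatorname{Id}$$
*everywhere, where $C$ depends only on $n$, $\rho$ and $C_0$.*

**Proof:** All constants below depend only on $n$, $\rho$ and $C_0$. Let $\Theta:=\max\theta$. By (2.4), $B\geq\Theta^{-1}\operatorname{Id}$. Thus Lemma 2.1.1 applies, and it suffices to bound $\Theta$.

For $y\in D_\rho$ and a unit tangent vector $e$ at $y$, substitute $y'=\cosh(1)y+\sinh(1)e$ into (2.3). This yields $|\nabla h|\leq C$ over $D_\rho$. Since $\theta=\Delta h-nh$, the divergence theorem gives
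$$\int_{D_\rho}\theta\leq C.\tag{2.7}$$

We now take coordinates from the parallel hypersurface at distance $1$. We have $x[h-1]=x+y$ and $B[h-1]=B+\operatorname{Id}$. By Lemma 2.1.1,
$$\xi:=\bar x+\bar y:\mathbb H^n\to\mathbb R^n$$
is a diffeomorphism which does not decrease lengths. The gradient bound provides a constant $R$ such that $\xi(D_\rho)\subseteq U_R$. Since $\xi^{-1}$ is $1$-Lipschitz, $\xi^{-1}(U_{2R})\subseteq D_{3R}$, so that $|\bar y|\leq C$ over this set.

In these coordinates, $L=\sum c^{\alpha\beta}\partial_\alpha\partial_\beta+\sum b^\alpha\partial_\alpha$, where $b=L\xi$ and, for $\zeta\in\mathbb R^n\subseteq\mathbb R^{n,1}$,
$$\sum_{\alpha,\beta}c^{\alpha\beta}\zeta_\alpha\zeta_\beta=\frac1H\sum_ia_i(1+r_i)^2\langle\zeta,e_i\rangle^2.$$
Now $\sum_i\langle\zeta,e_i\rangle^2=|\zeta|^2+\langle\zeta,y\rangle^2$. Hence, by Lemma 2.2.1(2) and (2.5),
$$\tfrac12\operatorname{Id}\leq(c^{\alpha\beta})\leq2(1+|\bar y|^2)\operatorname{Id},\qquad|b|\leq2n|\bar y|.$$
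The inequality (2.6) therefore applies to $L$ over $U_{2R}$.

The function $w:=\log(\Theta/\theta)$ is non-negative and vanishes at a point of $D_\rho$. By Lemma 2.3.1, $Lw\leq2n$. As $\xi$ does not decrease volumes, (2.6) gives
$$\int_{D_\rho}w^\delta\leq\int_{U_R}(w\circ\xi^{-1})^\delta\leq C.$$
Adding this to (2.7), we find a point of $D_\rho$ where $w^\delta+\theta\leq C$. Evaluating $\Theta=\theta e^w$ at that point bounds $\Theta$. $\square$

## 3 - Foliations of Minkowski spacetimes.

**3.1 - Affine deformations and regular domains.** Let $\Gamma$ be a discrete, torsion-free, cocompact subgroup of $\operatorname{SO}_0(n,1)$, and let $M:=\mathbb H^n/\Gamma$. A *cocycle* is a map $\tau:\Gamma\to\mathbb R^{n,1}$ such that $\tau(\alpha\beta)=\tau(\alpha)+\alpha\tau(\beta)$. It defines the *affine action* $p\mapsto\gamma p+\tau(\gamma)$ of $\Gamma$.

By a *regular domain* we mean a non-empty open subset of $\mathbb R^{n,1}$ which is the intersection of a non-empty family of half-spaces $\{\langle\cdot,v\rangle<k\}$, each $v$ being a future null vector. The classification we need is Theorem 1.2 of [3], with its definitions written out.

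**Theorem 3.1.1 (Barbot)**

*Let $X$ be as in Theorem 1.1.1. Up to time reversal, $X$ is finitely covered by*
$$X'=(\Omega\times E)/\Gamma,$$
*where $2\leq n\leq d$, the group $\Gamma$ is as above, $\Omega\subseteq\mathbb R^{n,1}$ is a regular domain on which $\Gamma$ acts freely and properly discontinuously through the affine action of some cocycle $\tau$, and $E$ is a flat $(d-n)$-dimensional torus on which $\Gamma$ acts by isometries.*

We fix these data from now on. Call a function $h$ *equivariant* if, for all $\gamma\in\Gamma$,
$$h(\gamma y)=h(y)+\langle\tau(\gamma),\gamma y\rangle.$$
Two equivariant functions over $\mathbb H^n$ differ by a function over $M$. If $h$ is smooth and equivariant, then $x(\gamma y)=\gamma x(y)+\tau(\gamma)$, and $B[h]$ descends to $M$.

To obtain one such function, choose $\chi\in C_0^\infty(\mathbb H^n)$ whose $\Gamma$-translates sum to $1$, and set
$$\psi(y):=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}y)\langle\tau(\gamma),y\rangle.$$
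The cocycle condition shows that $\psi$ is equivariant.

The support function $h_\Omega(v):=\sup_{p\in\Omega}\langle p,v\rangle$ is sublinear and also equivariant. It is finite at some future null vector, and hence over the convex cone generated by the orbit of that vector. Since $\Gamma$ is cocompact, its orbits in $\partial_\infty\mathbb H^n$ are dense, so this cone contains every future timelike vector. Thus $h_\Omega$ is finite and convex, hence continuous, over the open future cone.

**3.2 - Stability.** For $\lambda\in\mathbb R$, we look for $u\in C^\infty(M)$ such that
$$B[\lambda\psi+u]>0,\qquad F(B[\lambda\psi+u])=1.\tag{3.1}$$
Let $I$ be the set of all $\lambda$ for which a solution exists. The constant $u_0=-\binom n2^{1/2}$ shows that $0\in I$.

**Lemma 3.2.1**

*For each $\lambda\in I$, the solution $u_\lambda$ is unique. The set $I$ is open, and $u_\lambda(y)$ is smooth in $(\lambda,y)$.*

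**Proof:** Let $u$ and $u'$ be two solutions. At a positive maximum of $u-u'$, we would have $B[u-u']<0$. This is impossible, as $F$ is strictly decreasing. By symmetry, $u=u'$.

The linearisation of $h\mapsto F(B[h])$ is
$$Jf=\sum_ia_i(f-f_{;ii}).$$
By the maximum principle and the Fredholm alternative, $J$ is an isomorphism from $C^{k+2,\alpha}(M)$ to $C^{k,\alpha}(M)$ for all $k\geq 0$ and $\alpha\in\,]0,1[$. The remaining assertions follow from the implicit function theorem and elliptic regularity. $\square$

**3.3 - Compactness.**

**Lemma 3.3.1**

*The set $I$ is closed, and so $I=\mathbb R$.*

**Proof:** Let $\lambda$ range over a bounded subset of $I$, and choose $\beta$ such that $\|\lambda B[\psi]\|\leq\beta$ for all such $\lambda$. Write $u:=u_\lambda$ and
$$B=\lambda B[\psi]+\operatorname{Hess}(u)-u\operatorname{Id}.$$
At a maximum of $u$, we have $0<B\leq(\beta-u)\operatorname{Id}$. At a minimum, we have $B\geq(-\beta-u)\operatorname{Id}$, whilst, by (2.4), the least eigenvalue of $B$ is at most $n$. Hence $-n-\beta\leq u\leq\beta$.

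Choose $\rho$ such that $D_\rho$ projects onto $M$. The function $\theta$ is $\Gamma$-invariant, and therefore attains its supremum in $D_\rho$. Theorem 2.4.1, applied to $\lambda\psi+u$, gives $C^{-1}\operatorname{Id}\leq B\leq C\operatorname{Id}$, with $C$ independent of $\lambda$. In particular, the solutions are bounded in $C^2(M)$.

Over this compact convex set of matrices, $1-F$ is smooth, uniformly elliptic and, by Lemma 2.2.1, concave. For such equations, the Evans–Krylov theorem (Theorem 17.14 of [10]) turns a $C^2$ bound into a $C^{2,\alpha}$ bound. The Schauder estimates then bound all derivatives. By the Arzelà–Ascoli theorem, we may pass to limits in (3.1), so $I$ is closed. It is also open and non-empty, and thus equals $\mathbb R$. $\square$

**3.4 - Existence and uniqueness.** After rescaling, the continuity path is itself the foliation. For $\lambda>0$, define the equivariant function
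$$h_\lambda:=\psi+u_\lambda/\lambda,$$
so that $F(B[h_\lambda])=\lambda^2$. By Lemma 2.1.1, $x_\lambda:=x[h_\lambda]$ parametrises the graph $\Sigma_\lambda$ of a convex function $f_\lambda:\mathbb R^n\to\mathbb R$. This graph is spacelike and invariant under the affine action, and its shape operator satisfies $A>0$ and $\sigma_2(A)=\lambda^2$.

**Theorem 3.4.1**

*The map $(\lambda,y)\mapsto x_\lambda(y)$ is a diffeomorphism from $]0,\infty[\,\times\mathbb H^n$ onto $\Omega$, and $\Sigma_\lambda$ moves into the past as $\lambda$ increases.*

**Proof:** The map $(\lambda,y)\mapsto(\lambda,\bar x_\lambda(y))$ is a diffeomorphism onto $]0,\infty[\,\times\mathbb R^n$, so $f_\lambda$ depends smoothly on $\lambda$. The derivative $\dot h:=\partial_\lambda h_\lambda$ is a function over $M$ satisfying $J\dot h=2\lambda$, where $J$ is now the linearisation at $h_\lambda$. Evaluating at a minimum of $\dot h$ shows that $\dot h>0$.

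The vector $\partial_\lambda x_\lambda$ differs from $(\partial_\lambda f_\lambda)o$ by a vector tangent to $\Sigma_\lambda$. Thus
$$\dot h=\langle\partial_\lambda x_\lambda,y\rangle=(\partial_\lambda f_\lambda)\langle o,y\rangle,$$
and so $\partial_\lambda f_\lambda<0$. Our map is therefore a diffeomorphism onto some open set $\Omega'$.

We show that $\Omega'\subseteq\Omega$. Let $\{\langle\cdot,v\rangle<k\}$ be one of the half-spaces defining $\Omega$, let $p\in\Sigma_\lambda$, and let $c:=\max_M(h_\lambda-h_\Omega)$. For $\epsilon>0$, the vector $v+\epsilon o$ is future timelike, and its lorentzian length $\ell_\epsilon$ tends to $0$ with $\epsilon$. By (2.3) and sublinearity,
$$\langle p,v+\epsilon o\rangle\leq h_\Omega(v+\epsilon o)+c\ell_\epsilon\leq k+\epsilon h_\Omega(o)+c\ell_\epsilon.$$
Hence $\langle\cdot,v\rangle\leq k$ over $\Omega'$. The inequality is strict because $\Omega'$ is open.

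For the reverse inclusion, we first show that
$$h_\Omega\leq h_\lambda+n/\lambda.\tag{3.2}$$
Let $h_\Omega-h_\lambda$ attain its maximum $c'$ at $y_0$. Since $h_\Omega$ is sublinear and finite near $y_0$, there is a linear function $\langle p,\cdot\rangle\leq h_\Omega$ with equality at $y_0$. The function $h_\lambda+c'-\langle p,\cdot\rangle$ is then non-negative over $\mathbb H^n$ and vanishes at $y_0$. Thus $B[h_\lambda]\geq c'\operatorname{Id}$ at this point, and (2.4) gives $c'\leq n/\lambda$.

Now let $q\in\Omega$, and choose $\epsilon>0$ such that $q-\epsilon o\in\Omega$. Since $\langle o,y\rangle\leq-1$, it follows from (3.2) that, for $\lambda\geq n/\epsilon$ and all $y\in\mathbb H^n$,
$$\langle q,y\rangle\leq h_\Omega(y)-\epsilon\leq h_\lambda(y).$$
For such $\lambda$, the point $q$ lies on or above every tangent hyperplane of $\Sigma_\lambda$, so that $f_\lambda(\bar q)\leq q_{n+1}$. On the other hand, (2.3) gives $f_\lambda\geq-h_\lambda(o)$. This tends to $+\infty$ as $\lambda\to0$, because $u_0<0$. By the intermediate value theorem, $q\in\Sigma_\lambda$ for some $\lambda$. $\square$

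**Proof of Theorem 1.1.1:** By Theorem 3.4.1, $\lambda$ defines a $\Gamma$-invariant smooth submersion over $\Omega$, and $X'$ is identified with $]0,\infty[\,\times\big((\mathbb H^n\times E)/\Gamma\big)$. Thus
$$T':=\binom d2^{-1/2}\lambda$$
is a proper smooth submersion of $X'$ onto $]0,\infty[$ which decreases towards the future. Its level set at height $t$ is covered by $\Sigma_\lambda\times\mathbb R^{d-n}$, and is therefore spacelike and convex, with scalar curvature $-t^2$. Choose a finite cover $Y$ of $X'$ which is a Galois cover of $X$, and lift $T'$ to $Y$.

We claim that if $\Sigma\subseteq Y$ is a compact, connected, spacelike hypersurface of constant scalar curvature $-t^2$, where $t>0$, then $T'=t$ over $\Sigma$.

Let $A$ be the shape operator of $\Sigma$, and let $t_-\leq t_+$ be the extreme values of $T'$ over $\Sigma$. Where $t_+$ is attained, $\Sigma$ touches a level set from the future, so $A\geq A_+\geq0$, where $A_+$ is the shape operator of that level set. Likewise, $A\leq A_-$ where $t_-$ is attained.

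Since $\sigma_2(A)>0$, we have $\operatorname{Tr}(A)^2>\operatorname{Tr}(A^2)$ everywhere. By connectedness, $\operatorname{Tr}(A)>0$ everywhere, and hence $\operatorname{Tr}(A)\operatorname{Id}-A>0$. The same holds for $A_+$. For any symmetric matrix $A'$ with this property and any $P\geq0$,
$$\sigma_2(A'+P)=\sigma_2(A')+\operatorname{Tr}\big((\operatorname{Tr}(A')\operatorname{Id}-A')P\big)+\sigma_2(P)\geq\sigma_2(A').$$
Applying this at the two points gives $t_+\leq t\leq t_-$, which proves the claim.

Deck transformations of $Y\to X$ are isometries. Applying the claim to the images of the components of the level sets shows that they preserve $T'$. Hence $T'$ descends to a proper smooth submersion $T:X\to\,]0,\infty[$, whose level sets are spacelike, convex and of the required curvature.

To see that these level sets are Cauchy, observe that $T$ is strictly monotone along any inextensible causal curve. Fix a riemannian metric over $X$. Over each compact set, there exists $\epsilon>0$ such that $|dT(v)|\geq\epsilon|v|$ for all causal vectors $v$. If $T$ had a limit in $]0,\infty[$ along one end of the curve, then that end would stay in a compact set and have finite length. It would thus have an endpoint, contradicting inextensibility. It follows that $T$ takes every positive value exactly once along the curve.

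Finally, let $\tilde T$ be another function with the stated properties. Its level sets are Cauchy, hence compact. The claim, applied to the components of their lifts to $Y$, gives $T=t$ over $\tilde T^{-1}(\{t\})$ for all $t$. Thus $\tilde T=T$. $\square$

## 4 - Bibliography.

[1] Andersson L., Barbot T., Béguin F., Zeghib A., Cosmological time versus CMC time in spacetimes of constant curvature, *Asian J. Math.*, **16**, (2012), no. 1, 37–88

[2] Aubin T., Équations du type Monge-Ampère sur les variétés kählériennes compactes, *Bull. Sci. Math.*, **102**, (1978), 63–95

[3] Barbot T., Globally hyperbolic flat space-times, *J. Geom. Phys.*, **53**, (2005), no. 2, 123–165, arXiv:math/0402257

[4] Barbot T., Béguin F., Zeghib A., Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes, Application to the Minkowski problem in the Minkowski space, *Ann. Inst. Fourier*, **61**, (2011), no. 2, 511–591

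[5] Bayard P., Seppi A., Entire hypersurfaces of constant scalar curvature in Minkowski space, arXiv:2408.10042

[6] Bonsante F., Flat spacetimes with compact hyperbolic Cauchy surfaces, *J. Differential Geom.*, **69**, (2005), no. 3, 441–521

[7] Bonsante F., Fillastre F., The equivariant Minkowski problem in Minkowski space, arXiv:1405.4376

[8] Chang S.-Y. A., Yuan Y., A Liouville problem for the sigma-2 equation, *Discrete Contin. Dyn. Syst.*, **28**, (2010), no. 2, 659–664

[9] Fang H., Lai M., Ma X.-N., On a class of fully nonlinear flows in Kähler geometry, *J. Reine Angew. Math.*, **653**, (2011), 189–220

[10] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, second edition, Grundlehren der mathematischen Wissenschaften, **224**, Springer-Verlag, Berlin, (1983)

[11] Guan P., Sroka M., A special concavity property for positive Hessian quotient operators, arXiv:2509.16406

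[12] Lu S., Interior $C^2$ estimate for Hessian quotient equation in general dimension, arXiv:2401.12229

[13] Mess G., Lorentz spacetimes of constant curvature, *Geom. Dedicata*, **126**, (2007), 3–45

[14] Oliker V., Simon U., Codazzi tensors and equations of Monge-Ampère type on compact manifolds of constant sectional curvature, *J. Reine Angew. Math.*, **342**, (1983), 35–65

[15] Ren C., Wang Z., Xiao L., Entire spacelike hypersurfaces with constant $\sigma_{n-1}$ curvature in Minkowski space, arXiv:2005.06109

[16] Shankar R., Yuan Y., Hessian estimate for semiconvex solutions to the sigma-2 equation, arXiv:1911.04246

[17] Smith G., Special Lagrangian curvature, *Math. Ann.*, **355**, (2013), no. 1, 57–95

[18] Smith G., Constant scalar curvature hypersurfaces in $(3+1)$-dimensional GHMC Minkowski spacetimes, arXiv:1703.08886

[19] Yau S.-T., On the Ricci curvature of a compact Kähler manifold and the complex Monge-Ampère equation, I, *Comm. Pure Appl. Math.*, **31**, (1978), 339–411
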